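\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimal annuli bounded by multiply covered circles\\ and non radial harmonic maps: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 2$. Hauswirth and Rodiac proved by bifurcation theory that there are immersed minimal annuli, not rotationally symmetric, whose boundary consists of two coaxial circles covered $p$ times. These surfaces yield non radial critical points of the Dirichlet energy with modulus one and degree $p$ on both boundary circles of an annulus. We give a short direct proof. It uses the conformal map of a rectangle onto a half-plane, one algebraic identity and the intermediate value theorem. The surfaces are explicit up to two constants, and they need not be close to a catenoid.
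\end{abstract}

\section{Introduction and statement of the results}

Let $0<\varrho<1$ and $A_\varrho=\{\zeta\in\C;\ \varrho<|\zeta|<1\}$, with outer normal $\nu$. Consider the maps $U:A_\varrho\to\C$ which satisfy
\begin{equation}\label{semistiff}
\left\{
\begin{array}{rcll}
\Delta U&=&0 & \text{in } A_\varrho,\\
|U|&=&1 & \text{on } \partial A_\varrho,\\
U\wedge\partial_\nu U&=&0 & \text{on } \partial A_\varrho,
\end{array}
\right.
\end{equation}
where $v\wedge w=\im(\bar v w)$. This is the Euler--Lagrange system of the Dirichlet energy when the boundary values are free to slide along the unit circle. We write $\I_{p,p}$ for the class of $H^1$ maps with modulus one and degree $p$ on each boundary circle.

The class $\I_{p,p}$ contains the radial solution $(1+\varrho^p)^{-1}(r^p+\varrho^pr^{-p})e^{ip\varphi}$, where $\zeta=re^{i\varphi}$. It is the horizontal projection of a piece of catenoid covered $p$ times. By a theorem of M.~Shiffman \cite{Shiffman}, pieces of catenoids are the only minimal annuli bounded by two coaxial circles in distinct parallel planes, provided each circle is traversed once. L.~Hauswirth and R.~Rodiac discovered that this rigidity is lost for multiple coverings.

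\begin{theorem}[{\cite[Theorems 1.5, 1.6 and 6.1]{HR}}]\label{HRtheorem}
Let $p\geq2$ be an integer.
\begin{itemize}
\item[1)] Some pairs of coaxial circles in horizontal planes, each covered $p$ times, bound an immersed minimal annulus in $\R^3$ which is not rotationally symmetric. The annulus can be taken symmetric in the planes $\{x_3=0\}$ and $\{x_2=0\}$.
\item[2)] For some values of $\varrho$, problem \eqref{semistiff} has a non radial solution in $\I_{p,p}$.
\end{itemize}
\end{theorem}

The proof in \cite{HR}, which is the only one we know of, applies the Crandall--Rabinowitz theorem \cite{CR} to the mean curvature operator of normal graphs over the covered catenoid, in H\"older spaces. A simple eigenvalue of the Jacobi operator is found with the Barbosa--do Carmo criterion, domain monotonicity and Sturm--Liouville theory. Transversality is checked with Kato's perturbation theory.

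We prove Theorem \ref{HRtheorem} with no linearization and no functional analysis, by way of the following more precise statement.

\begin{theorem}\label{main}
Let $p\geq2$ be an integer and let $0<b<a$. There exist $\ell,T,R>0$ and a real analytic conformal minimal immersion
$$X:(\R/\ell\Z)\times[-T,T]\to\C\times\R,\qquad X(x,y)=(u(x,y),y),$$
such that
\begin{itemize}
\item[1)] $u(\cdot,\pm T)$ are $p$-coverings of the circle of center $0$ and radius $R$, and $u\wedge\partial_yu=0$ for $y=\pm T$;
\item[2)] $u(x,-y)=u(x,y)$ and $u(-x,y)=\overline{u(x,y)}$;
\item[3)] the curvature of the waist $u(\cdot,0)$ has maximum $a$ and minimum $b$.
\end{itemize}
\end{theorem}

The ratio $a/b>1$ is arbitrary, whereas local bifurcation gives only ratios close to $1$. The next result is not needed for Theorem \ref{HRtheorem}. Its case $k=1$ shows that our surfaces issue from the piece of catenoid at which \cite{HR} obtains bifurcation. The cases $k\geq2$ give bifurcation at the later instants which are singled out, but not treated, in \cite[Section 6]{HR}.

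\begin{theorem}\label{modes}
Let $1\leq k<p$ be integers, and let $t_k$ be the positive root of $k\coth(kt)=p\tanh(pt)$.
\begin{itemize}
\item[1)] In Theorem \ref{main} one can require the curvature of the waist to have exactly $k$ local maxima on $\R/\ell\Z$.
\item[2)] For $a=p+\e$ and $b=p-\e$ these immersions can be chosen so that, as $\e\to0$, we have $\ell\to2\pi$, $T\to t_k$ and $u\to p^{-1}\cosh(py)e^{ipx}$ with all derivatives.
\end{itemize}
\end{theorem}

The idea is to start from a minimal strip on which every horizontal curve has curvature $\alpha+\beta N_3$, where $N_3$ is the vertical component of the unit normal and $\alpha,\beta$ depend only on the height. Finding a horizontal circle then amounts to solving one equation in one real unknown. The circle in turn forces the strip to close up, as soon as its total curvature over a period is $2\pi p$.

The ingredients have a long history. Lemma \ref{key}, which gives this form of the curvature, is a version of Euler's addition theorem for elliptic integrals, and its proof is essentially that of Lagrange (see \cite{Greenhill}). It produces a harmonic function with $\partial_y\omega=\alpha(y)\cosh\omega+\beta(y)\sinh\omega$. Such functions occur in Darboux's isothermic surfaces with planar curvature lines (see \cite{BHS}) and in the capillary waves of Crapper \cite{Crapper} and Kinnersley \cite{Kinnersley}. The strategy of imposing such a relation on a whole foliation, and then selecting two leaves as the boundary, was used by Fern\'andez, Hauswirth and Mira \cite{FHM} for free boundary minimal annuli, building on Wente \cite{Wente}. Closest in method is the work of Cerezo, Fern\'andez and Mira \cite{CFM}, who use elliptic functions to continue local branches of solutions of Serrin's problem globally. Finally, our waists are area-constrained elasticae \cite{ACCG}, and the presence of the circles is an analogue, for an imaginary shift of arc length, of Wegner's constant distance property of these curves \cite{Wegner}. Our contribution is to apply these ideas to the problem of \cite{HR}, and to find the two parameters by elementary estimates.

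Section 2 recalls two classical facts and Section 3 computes the curvature of the horizontal curves. Theorems \ref{main} and \ref{HRtheorem} are proved in Section 4, and Theorem \ref{modes} in Section 5.

\section{Preliminaries}

\subsection{Notations and definitions}

We write $z=x+iy$ and $\R^3=\C\times\R$, and we set $S_Y=\{z\in\C;\ |y|<Y\}$. A \emph{$p$-covering} of the circle of center $0$ and radius $R$ is a map $x\mapsto Re^{i\phi(x)}$ on $\R/\ell\Z$ with $\phi'>0$ and $\phi(x+\ell)=\phi(x)+2\pi p$. Degrees on $\partial A_\varrho$ are computed counterclockwise on both circles.

\subsection{Minimal strips}

We use the Weierstrass representation with the height as a coordinate.

\begin{lemma}\label{weierstrass}
Let $\Phi=\theta+i\omega$ be holomorphic in $S_Y$. There is a harmonic map $u:S_Y\to\C$, unique up to an additive constant, such that
\begin{equation}\label{du}
\partial_xu=ie^{i\theta}\cosh\omega,\qquad \partial_yu=e^{i\theta}\sinh\omega .
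\end{equation}
The map $X=(u,y)$ is a conformal minimal immersion, and the plane curve $u(\cdot,y)$ has curvature
\begin{equation}\label{kappa}
\kappa=\frac{\partial_x\theta}{\cosh\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{du} read $du=\frac i2\big(e^{i\Phi}dz+e^{i\bar\Phi}d\bar z\big)$. This is the sum of a holomorphic and an antiholomorphic form, so it has a harmonic primitive. The vectors $\partial_xX$ and $\partial_yX$ are orthogonal and both have length $\cosh\omega\geq1$. Thus $X$ is a conformal harmonic immersion, hence minimal. The curve $u(\cdot,y)$ has tangent angle $\theta+\pi/2$ and speed $\cosh\omega$, which gives \eqref{kappa}.
\end{proof}

\subsection{The conformal map of a rectangle}

Given $0<b<a$ and $-b<c<b$, we set
\begin{equation}\label{Q}
Q(w)=\tfrac14(a-w)(w-b)(w-c)(w+a+b+c).
\end{equation}
The roots $a>b>c>d:=-(a+b+c)$ have sum zero, so
\begin{equation}\label{nocubic}
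Q(w)=-\tfrac14w^4+q_2w^2+q_1w+q_0,\qquad q_0,q_1,q_2\in\R .
\end{equation}
We need the Schwarz--Christoffel formula for a rectangle.

\begin{proposition}[{see \cite[Chapter 6, Section 2]{Ahlfors}}]
For one of the two branches of the square root, $w\mapsto\int_a^w dt/\sqrt{Q(t)}$ maps the lower half-plane conformally onto a rectangle $(0,L)\times(0,M)$. It extends to a homeomorphism between the closures in the Riemann sphere, which sends $a,b,c,d$ to $0$, $L$, $L+iM$, $iM$.
\end{proposition}

The point $\infty$ is sent to a point $iY$ with $0<Y<M$. The inverse map $f$ satisfies $f'^2=Q(f)$, and
\begin{itemize}
\item[i)] $f(x)$ decreases from $a$ to $b$ as $x$ goes from $0$ to $L$;
\item[ii)] $f(iy)$ increases from $a$ to $+\infty$ as $y$ goes from $0$ to $Y$;
\item[iii)] $f(L+iy)$ decreases from $b$ to $c$ as $y$ goes from $0$ to $M$;
\item[iv)] $\im f<0$ in the open rectangle.
\end{itemize}
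By Schwarz reflection in the lines $x\in L\Z$ and $y=0$, the function $f$ extends holomorphically to $S_Y$. The extension is even, $2L$-periodic, and real on $\R$.

\section{Curvature of the horizontal curves}

From now on we apply Lemma \ref{weierstrass} to
$$\Phi(z)=\theta+i\omega=\int_0^zf(t)\,dt,\qquad z\in S_Y .$$
Then $\partial_x\theta=\partial_y\omega=\re f$ and $\partial_x\omega=\im f$. Since $\Phi$ is odd and real on $\R$,
\begin{equation}\label{parity}
\theta\text{ is odd in $x$ and even in $y$},\qquad \omega\text{ is even in $x$ and odd in $y$}.
\end{equation}
In particular $\omega(x,0)=0$ and $\kappa(x,0)=f(x)$. Moreover, by i),
\begin{equation}\label{period}
\Phi(z+2L)=\Phi(z)+2J(c),\qquad\text{where}\quad J(c)=\int_0^Lf(x)\,dx=\int_b^a\frac{w\,dw}{\sqrt{Q(w)}} .
\end{equation}

\begin{lemma}\label{key}
For each $y\in(0,Y)$ there are real numbers $\alpha,\beta$ such that
$$\kappa(x,y)=\alpha+\beta\tanh\omega(x,y)\qquad\text{for all }x\in\R .$$
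If $\kappa(0,y)=\kappa(L,y)$, then $\kappa(\cdot,y)$ is constant.
\end{lemma}

\begin{proof}
Fix $y$, write $f(x+iy)=r(x)+is(x)$, and let primes denote derivatives in $x$. From $f'^2=Q(f)$ and $2f''=Q'(f)$ we get $2r's'=\im Q(f)$ and $2r''=\re Q'(f)$. Hence
$$2(sr''-r's')=s\re Q'(f)-\im Q(f).$$
The right-hand side is linear in $Q$. It vanishes for the monomials $1$, $w$ and $w^2$, and for $w^4$ it equals
$$4s(r^3-3rs^2)-(4r^3s-4rs^3)=-8rs^3 .$$
By \eqref{nocubic} we obtain $sr''-r's'=rs^3$.

On $(0,L)$ we have $\omega'=s<0$ by iv), so we may take $\omega$ as the variable there. Then
$$\frac{d^2r}{d\omega^2}=\frac1s\Big(\frac{r'}{s}\Big)'=\frac{sr''-r's'}{s^3}=r ,$$
and therefore $r=\alpha\cosh\omega+\beta\sinh\omega$. This relation extends to all $x$, because $r$ and $\omega$ are continuous, even and $2L$-periodic. Since $\kappa=r/\cosh\omega$, the first claim follows. Finally $\omega(0,y)>\omega(L,y)$, so $\kappa(0,y)=\kappa(L,y)$ forces $\beta=0$.
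\end{proof}

\section{Non rotationally symmetric minimal annuli and non radial solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\geq2$ and $0<b<a$.

\medskip\noindent\textbf{Step 1:} Choice of $c$.

The function $J$ is continuous on $[0,b)$. For $c=0$ we have $4Q(w)>(a-w)(w-b)w^2$ on $(b,a)$, so
$$J(0)<\int_b^a\frac{2\,dw}{\sqrt{(a-w)(w-b)}}=2\pi\leq\pi p .$$
As $c\to b$ the root $b$ of $Q$ becomes double, and $J(c)\to+\infty$ by Fatou's lemma. We can thus fix $c\in(0,b)$ such that $J(c)=\pi p$.

\medskip\noindent\textbf{Step 2:} Choice of $T$.

At height $0$ we have $\kappa(0,0)=a>b=\kappa(L,0)$. We show that this inequality is reversed near height $Y$.

On the side $x=L$, property iii) gives $c\leq f\leq b$, and so $0\leq\omega\leq bY$. Thus
\begin{equation}\label{right}
\kappa(L,y)\geq\frac{c}{\cosh(bY)}>0\qquad\text{for }0\leq y<Y.
\end{equation}
On the side $x=0$, put $F=f(iy)$. By ii) we have $dF/dy=\sqrt{-Q(F)}$, and $F\to+\infty$ as $y\to Y$. Since $w/\sqrt{-Q(w)}=2/w+O(w^{-2})$ as $w\to+\infty$,
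$$\omega(0,y)=\int_0^yf(it)\,dt=\int_a^F\frac{w\,dw}{\sqrt{-Q(w)}}=2\ln F+O(1).$$
Hence $\kappa(0,y)=F/\cosh\omega(0,y)=O(1/F)$ tends to $0$ as $y\to Y$.

By the intermediate value theorem there is $T\in(0,Y)$ with $\kappa(0,T)=\kappa(L,T)$, and we take the smallest one. By Lemma \ref{key} and \eqref{right}, $\kappa(\cdot,T)$ is a positive constant, which we call $1/R$.

\medskip\noindent\textbf{Step 3:} The strip closes up.

On the line $y=T$ we have $\cosh\omega=R\,\partial_x\theta$. So $\partial_x\theta>0$ there, and $\partial_xu=\partial_x(Re^{i\theta})$ by \eqref{du}. We choose the additive constant in $u$ so that
\begin{equation}\label{circle}
u(x,T)=Re^{i\theta(x,T)}.
\end{equation}
By \eqref{period} and Step 1, the translation $x\mapsto x+2L$ preserves $\omega$ and adds $2\pi p$ to $\theta$. Together with \eqref{du} and \eqref{parity}, this shows that the three maps
$$u(x+2L,y),\qquad \overline{u(-x,y)},\qquad u(x,-y)$$
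have the same differential as $u$. The first two agree with $u$ for $y=T$, by \eqref{circle}, and the third agrees with $u$ for $y=0$. So all three are equal to $u$.

Therefore $X$ descends to $(\R/\ell\Z)\times[-T,T]$ with $\ell=2L$, and 2) holds. For $y=\pm T$ the map $u=Re^{i\theta}$ is a $p$-covering, and $\partial_yu=e^{i\theta}\sinh\omega$ is a real multiple of $u$. This is 1). Point 3) follows from $\kappa(x,0)=f(x)$ and i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{HRtheorem}]
Take $X$ as in Theorem \ref{main}.

1) It remains to see that the image $\Sigma$ of $X$ has no axis of revolution. By the maximum principle $|u|\leq R$. So the convex hull of $\Sigma$ is the solid cylinder $\{|w|\leq R\}\times[-T,T]$, and the only possible axis is the $x_3$-axis. If it were one, the waist $\Sigma\cap\{x_3=0\}$ would be a union of concentric circles. Being connected and of zero area, it would be a single circle. This is impossible, since its curvature is positive and not constant.

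2) The map $\zeta=\exp\big(2\pi i(z+iT)/\ell\big)$ is conformal from $(\R/\ell\Z)\times[-T,T]$ onto $\overline{A_\varrho}$, where $\varrho=e^{-4\pi T/\ell}$, and $\arg\zeta$ increases with $x$. Set $U(\zeta)=u(z)/R$. This map is harmonic, so by point 1) of Theorem \ref{main} it solves \eqref{semistiff} and belongs to $\I_{p,p}$. As the waist is not a circle, $|U|$ is not constant on $\{|\zeta|=\sqrt\varrho\}$. Hence $U$ is not radial.
\end{proof}

\section{Higher modes and convergence to the catenoid}

\subsection{The case of $k$ maxima}

\begin{proof}[Proof of point 1) of Theorem \ref{modes}]
The last integral in \eqref{period} is continuous in $c\in[-b,b)$, and
$$J(-b)=\int_b^a\frac{2w\,dw}{\sqrt{(a^2-w^2)(w^2-b^2)}}=\pi .$$
Since $p/k>1$, we can fix $c\in(-b,b)$ with $J(c)=\pi p/k$.

Step 2 used the sign of $c$ only to bound $f(L+iy)$ from below by a positive constant on $[0,Y]$. We check that such a bound also holds when $c\leq0$. Put $\sigma=(a+c)(b+c)>0$, so that $(w-c)(w+a+b+c)=(w+a)(w+b)-\sigma$. The substitution $w=ab/v$ gives
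\begin{align*}
Y=\int_a^\infty\frac{dw}{\sqrt{-Q(w)}}
&=\int_0^b\frac{2\,dv}{\sqrt{(a-v)(b-v)\big[(v+a)(v+b)-\sigma v^2/(ab)\big]}}\\
&<\int_0^b\frac{dv}{\sqrt{-Q(v)}},
\end{align*}
because $v^2<ab$. The last integral is the height at which the decreasing function $f(L+iy)$ reaches $0$. So $f(L+iy)\geq f(L+iY)>0$ on $[0,Y]$, and Step 2 applies.

The argument of Step 3 now gives $u(x+2L,y)=e^{2\pi ip/k}u(x,y)$ and the same two symmetries. We conclude with $\ell=2kL$, since $f$ has exactly one local maximum in each period $2L$.
\end{proof}

\subsection{The limit $a/b\to1$}

\begin{proof}[Proof of point 2) of Theorem \ref{modes}]
Let $a=p+\e$ and $b=p-\e$, and write $Q(w)=(a-w)(w-b)P(w)$. The quadratic polynomial $P$ has bounded coefficients as $\e\to0$. By the mean value theorem for integrals, $\pi p/k=J(c)=\pi w_0/\sqrt{P(w_0)}$ for some $w_0\in[b,a]$. Hence $P\to k^2$ uniformly on $[b,a]$. It follows that
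$$L=\int_b^a\frac{dw}{\sqrt{Q(w)}}\to\frac\pi k,\qquad Y\geq C\int_a^{a+1}\frac{dw}{w-b}\to+\infty,$$
where $C>0$ does not depend on $\e$.

Write $f=p+\e g$. Then $g'^2=(1-g^2)P(p+\e g)$, so
$$g''=-g\,P(p+\e g)+\tfrac\e2(1-g^2)P'(p+\e g),\qquad g(0)=1,\quad g'(0)=0 .$$
The right-hand side is a cubic polynomial in $g$ whose coefficients tend to those of $-k^2g$. By continuous dependence for ordinary differential equations, applied along the rays from $0$, we get $g\to\cos(kz)$ uniformly on compact subsets of $\C$. Thus, for bounded $y$,
$$\partial_x\theta=p\pm\e\cosh(ky)+o(\e),\qquad \omega=py\pm\frac\e k\sinh(ky)+o(\e),$$
with the upper signs at $x=0$ and the lower signs at $x=L$. By \eqref{kappa}, locally uniformly in $y$,
$$\frac{\kappa(0,y)-\kappa(L,y)}{2\e}\to\frac{v_k(y)}{\cosh(py)},\qquad v_k(y):=\cosh(ky)-\frac pk\tanh(py)\sinh(ky).$$
On $(0,\infty)$ the function $k\coth(ky)-p\tanh(py)$ decreases strictly from $+\infty$ to $k-p<0$. So $v_k>0$ on $[0,t_k)$ and $v_k<0$ on $(t_k,\infty)$. As $T$ is the first zero of $\kappa(0,\cdot)-\kappa(L,\cdot)$, we obtain $T\to t_k$.

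Finally $\ell=2kL\to2\pi$, $\Phi\to pz$ with all derivatives on compact sets, and $u(0,T)=R\to p^{-1}\cosh(pt_k)$. The convergence of $u$ follows from \eqref{du}.
\end{proof}

\noindent\textbf{Remark:} The even function $v_k$ solves $v''+\big(2p^2\cosh^{-2}(py)-k^2\big)v=0$, is positive on $(-t_k,t_k)$ and vanishes at $\pm t_k$. So $-k^2$ is the first Dirichlet eigenvalue of $-\partial_y^2-2p^2\cosh^{-2}(py)$ on this interval. This is the property by which $t_k$ is defined in \cite{HR}.

\section*{Conclusion and open problems}

The construction above is an existence proof. It does not describe all the solutions near the covered catenoid, as the Crandall--Rabinowitz theorem does within a symmetry class, and it does not address the separate results of \cite{HR} on minimizers and on unequal degrees. It suggests two questions.

\medskip
\noindent\textbf{Open problem 1:} Is the height at which $\kappa(0,y)=\kappa(L,y)$ unique in $(0,Y)$, and which values of $\varrho$ are reached as $a/b$ runs over $(1,\infty)$?

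\medskip
\noindent\textbf{Open problem 2:} Suppose that an immersed minimal annulus is bounded by $p$-coverings of two coaxial circles of equal radius, and is not rotationally symmetric. Must its function $f=\Phi'$ solve $f'^2=Q(f)$ for some quartic polynomial $Q$?

\end{document}
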